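\documentclass[11pt,a4paper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\numberwithin{equation}{section}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\D}{\mathscr{D}}
\newcommand{\BMO}{\mathrm{BMO}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Two-weight estimates for fractional powers]{Two-Weight Estimates for Fractional Powers of Operators by Counting Dyadic Cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be an operator on $L^2(\mathbb R^n)$ whose semigroup satisfies $L^{p_0}$--$L^{q_0}$ off-diagonal estimates of order $\kappa>0$. We give a short proof of the quantitative two-weight estimate of Bui and Zheng for $L^{-\alpha/\kappa}$. It uses neither sparse domination nor testing conditions, and its only tools are shifted dyadic lattices, H\"older's inequality and the dyadic maximal theorem. The argument also shows that the $A_\infty$ constants can be replaced by reverse doubling constants, and it yields their weighted estimate for iterated commutators with an exponent that is no larger.
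\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Statement of results}
The weighted theory of the fractional integral $I_\alpha$ goes back to Muckenhoupt and Wheeden \cite{MW}. For $1<p<q<\infty$ and $\frac{\alpha}{n}=\frac1p-\frac1q$, they showed that $I_\alpha$ maps $L^p(\omega^p)$ to $L^q(\omega^q)$ exactly when $\omega\in A_{p,q}$. Lacey, Moen, P\'erez and Torres \cite{LMPT} found the optimal form of this result,
\begin{equation}\label{eq-LMPT}
\|I_\alpha f\|_{L^q(\omega^q)}\lesssim [\omega]_{A_{p,q}}^{(1-\frac{\alpha}{n})\max\{1,\frac{p'}{q}\}}\|f\|_{L^p(\omega^p)}.
\end{equation}
Two-weight refinements involving $A_\infty$ constants were obtained by Cruz-Uribe and Moen \cite{CM} and, for general sparse operators, by Zorin-Kranich \cite{ZK} and by Fackler and Hyt\"onen \cite{FH}.

Fractional powers of elliptic operators need not have pointwise kernel bounds. Auscher and Martell \cite{AM} proved weighted inequalities for them, and Bui and Zheng \cite{BZ} established a quantitative two-weight estimate for a large class of such operators. The proof in \cite{BZ} has four stages: a weak type bound for a grand maximal truncation of $L^{-\alpha/\kappa}$, a sparse domination criterion, a characterization of the norm of a sparse form by testing conditions \cite{LSU,Li,LLO}, and an estimate of the testing constants based on \cite{COV,FH}. Zhang \cite{Zh} has since extended the bound for sparse forms to weak $A_\infty$ weights, again by testing. The purpose of this paper is to prove the estimate of \cite{BZ} directly, without any of these stages.

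We first fix the notation. Cubes are half-open with sides parallel to the axes, and $\ell(Q)$ is the sidelength of $Q$. A weight is a locally integrable function that is positive almost everywhere. For a weight $w$ and $1\le r<\infty$, put
\[
\ave{f}^w_{r,Q}:=\Big(\frac{1}{w(Q)}\int_Q|f|^rw\Big)^{1/r},\qquad [w]_{A_\infty}:=\sup_Q\frac1{w(Q)}\int_QM(w\chi_Q),
\]
where $M$ is the uncentered Hardy--Littlewood maximal operator over cubes. The superscript is dropped when $w=1$, and $\ave{f}_{\infty,Q}$ is the essential supremum of $|f|$ on $Q$. Set $U_1(Q):=3Q$ and $U_j(Q):=3^jQ\setminus 3^{j-1}Q$ for $j\ge2$.

Our assumptions on $L$ are the following.
\begin{enumerate}
\item[(H1)] $-L$ generates a strongly continuous semigroup $e^{-tL}$ on $L^2(\Rn)$.
\item[(H2)] For some $1\le p_0<q_0\le\infty$ and $\kappa,\epsilon>0$, we have
\begin{equation}\label{eq-global}
\|e^{-tL}\|_{p_0\to q_0}\lesssim t^{-\frac n\kappa(\frac1{p_0}-\frac1{q_0})},\qquad t>0,
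\end{equation}
and, for every cube $Q$ and every $j\ge2$,
\begin{equation}\label{eq-off}
\ave{e^{-\ell(Q)^\kappa L}(f\chi_{U_j(Q)})}_{q_0,Q}\lesssim 3^{-j\epsilon}\ave{f}_{p_0,3^jQ}.
\end{equation}
\end{enumerate}

\begin{rem}
Conditions (A1) and (A2) of \cite{BZ} imply (H1) and (H2). Indeed, (A1) makes $-L$ the generator of a holomorphic semigroup, and \eqref{eq-global} is a case of the first estimate in (A2). The second estimate in (A2), taken with $k=0$, exponents $(p_0,q_0)$ and $t=\ell(Q)^\kappa$, bounds the left side of \eqref{eq-off} by a constant times $3^{jn}(1+3^j)^{-n-\epsilon}\ave{f}_{p_0,U_j(Q)}$. Since $|U_j(Q)|\simeq|3^jQ|$, this gives \eqref{eq-off}.
\end{rem}

For $0<\alpha<n(\frac1{p_0}-\frac1{q_0})$ and $f\in L^2\cap L^{p_0}$, let
\begin{equation}\label{eq-def}
L^{-\alpha/\kappa}f:=\frac1{\Gamma(\alpha/\kappa)}\int_0^\infty t^{\alpha/\kappa}e^{-tL}f\,\frac{\ud t}{t}.
\end{equation}
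The part $t\le1$ of the integral converges absolutely in $L^2$, and the part $t\ge1$ converges absolutely in $L^{q_0}$ by \eqref{eq-global}. Given $p_0<p<q<q_0$, we write
\[
\beta:=\frac1{p_0}-\frac1p,\qquad \gamma:=\frac1q-\frac1{q_0},\qquad \theta:=\frac1{p_0}-\frac1{q_0}-\frac\alpha n .
\]
All three numbers are positive. For weights $u$ and $v$, define
\begin{equation}\label{eq-char}
\rho_Q:=|Q|^{-\theta}u(Q)^\beta v(Q)^\gamma,\qquad [u,v]:=\sup_Q\rho_Q .
\end{equation}
This is the constant $[u,v]_{A^{-\theta}_{\beta,\gamma}}$ of \cite{BZ}. Implicit constants never depend on weights, cubes or functions.

\begin{thm}\label{thm-main}
Assume {\rm(H1)} and {\rm(H2)}. Let $p_0<p<q<q_0$ and $0<\alpha<n(\frac1{p_0}-\frac1{q_0})$. Let $\mu,\lambda$ be positive functions such that $u:=\mu^{-1/\beta}$ and $v:=\lambda^{1/\gamma}$ belong to $A_\infty$ and $[u,v]<\infty$. Then
\[
\|L^{-\alpha/\kappa}f\|_{L^q(\lambda^q)}\lesssim[u,v]\big([u]_{A_\infty}^{1/q}+[v]_{A_\infty}^{1/p'}\big)\|f\|_{L^p(\mu^p)}
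\]
for $f\in L_c^\infty(\Rn)$, and hence, by density, on all of $L^p(\mu^p)$.
\end{thm}

The choice $\alpha=n(\frac1p-\frac1q)$, for which $\theta=\beta+\gamma$, is the main result of Bui and Zheng \cite[Theorem 1.2]{BZ}.

The method extends to the iterated commutators
\[
T_b^mf:=\sum_{k=0}^m(-1)^k\binom mk b^{m-k}\,T(b^kf),\qquad m=0,1,2,\dots
\]

\begin{thm}\label{thm-comm}
In the setting of Theorem \ref{thm-main}, let $b\in\BMO$ and $m\ge0$. Then, for $f\in L_c^\infty(\Rn)$,
\begin{multline*}
\|(L^{-\alpha/\kappa})_b^mf\|_{L^q(\lambda^q)}\\
\lesssim[u,v]\big([u]_{A_\infty}^{1/q}+[v]_{A_\infty}^{1/p'}\big)\big([u]_{A_\infty}+[v]_{A_\infty}\big)^m\|b\|_{\BMO}^m\|f\|_{L^p(\mu^p)}.
\end{multline*}
\end{thm}

\begin{cor}\label{cor-one}
Assume {\rm(H1)} and {\rm(H2)}. Let $p_0<p<q<q_0$, $\alpha=n(\frac1p-\frac1q)$, $b\in\BMO$, $m\ge0$ and $\omega\in A_{1+\beta}\cap{\rm RH}_{1/\gamma}$. Then
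\[
K:=[\omega^{-1/\beta},\omega^{1/\gamma}]\le[\omega]_{A_{1+\beta}}[\omega]_{{\rm RH}_{1/\gamma}}
\]
and, for $f\in L_c^\infty(\Rn)$,
\[
\|(L^{-\alpha/\kappa})_b^mf\|_{L^q(\omega^q)}\lesssim K^{1+\max\{\frac1{\beta q},\frac1{\gamma p'}\}+m\max\{\frac1\beta,\frac1\gamma\}}\|b\|_{\BMO}^m\|f\|_{L^p(\omega^p)}.
\]
\end{cor}

\begin{rem}
For $m=0$ this gives \cite[Corollary 1.4]{BZ}. For $m\ge1$ it contains \cite[Theorem 1.5]{BZ}, where the coefficient of $m$ in the exponent is at least $\max\{p_0/\beta,q_0'/\gamma\}$. (The factor $\|b\|_{\BMO}$ printed there should carry the power $m$, by homogeneity.) The sparse criterion for abstract operators and the estimates with $b$ in a weighted BMO space, which are also in \cite{BZ}, are not treated here.
\end{rem}

Theorem \ref{thm-main} rests on two observations. First, since $\alpha>0$, no cancellation between the scales in \eqref{eq-def} is needed. Estimating one scale at a time bounds $L^{-\alpha/\kappa}$ by a positive sum over \emph{all} dyadic cubes (Theorem \ref{thm-dom}). Second, in this sum it is enough to keep the cubes $P$ for which $u(P)$ or $v(P)$ crosses a power of $2$ on passing to the parent. The cubes selected by $u$ can be counted with no loss in terms of $u$, and those selected by $v$ with no loss in terms of $v$. The two families produce the terms $[v]_{A_\infty}^{1/p'}$ and $[u]_{A_\infty}^{1/q}$, respectively (Theorem \ref{thm-form}).

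Several ingredients have precedents. Replacing $I_\alpha$ by a dyadic sum is classical; see Sawyer and Wheeden \cite{SW} and \cite{CM}. That reverse doubling can substitute for $A_\infty$ when $p<q$ is known in qualitative form from \cite{SW}, and Tanaka and Yabuta \cite{TY} proved related embedding theorems for dyadic rectangles. Splitting a bilinear sum into two halves, one for each weight, is the scheme of the proofs of the testing theorem by Treil \cite{Tr} and Hyt\"onen \cite{Hy}. Summing a geometric series against a maximal function, as in Lemma \ref{lem-count}, is in the spirit of Hedberg \cite{He}. The closest recent work is that of Yang, Yuan and Zhang \cite{YYZ}, who prove \eqref{eq-LMPT} for a matrix weight by decomposing the full dyadic sum into chains. The decompositions in \cite{Tr,Hy,YYZ} depend on the functions, whereas ours is read off from the two weights.

\subsection{Some applications}
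\begin{enumerate}[{\rm(a)}]
\item For $L=-\Delta$ we have $\kappa=2$, $p_0=1$, $q_0=\infty$ and $K=[\omega]_{A_{p,q}}^{1/q}$. Corollary \ref{cor-one} then gives the power $(m+1-\frac\alpha n)\max\{1,\frac{p'}q\}$ of $[\omega]_{A_{p,q}}$. For $m=0$ this is the sharp bound \eqref{eq-LMPT}.
\item The results apply to all the examples in \cite[Section 1.2]{BZ}. These include divergence form elliptic operators with complex coefficients and generalized Hardy operators.
\end{enumerate}

Section \ref{sec-dom} contains the reduction to a dyadic form. Section \ref{sec-form} estimates this form and finishes the proof of Theorem \ref{thm-main}. Commutators and Corollary \ref{cor-one} are handled in Section \ref{sec-comm}.

\section{A dyadic domination for fractional powers}\label{sec-dom}

In this section we bound $L^{-\alpha/\kappa}$ by a positive dyadic form. We use the $3^n$ standard shifted dyadic lattices
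\[
\D^\tau:=\big\{2^k\big([0,1)^n+z+(-1)^k\tau\big):k\in\mathbb Z,\ z\in\mathbb Z^n\big\},\qquad\tau\in\{0,\tfrac13,\tfrac23\}^n,
\]
and denote their union by $\mathfrak D$. Two cubes of the same lattice are either nested or disjoint.

Every cube $Q$ lies in some $R\in\mathfrak D$ with $3\ell(Q)<\ell(R)\le6\ell(Q)$. To see this, take $2^k\in(3\ell(Q),6\ell(Q)]$. In each coordinate, the endpoints of the three shifted grids of mesh $2^k$ are distinct and $2^k/3$ apart, so a side of $Q$ contains at most one of them.

\begin{thm}\label{thm-dom}
Assume {\rm(H1)} and {\rm(H2)}, and let $0<\alpha<n(\frac1{p_0}-\frac1{q_0})$. For $f\in L^2\cap L^{p_0}$ with compact support and measurable $g$,
\[
\int_{\Rn}|L^{-\alpha/\kappa}f||g|\lesssim\sum_{R\in\mathfrak D}\ave{f}_{p_0,R}\ave{g}_{q_0',R}|R|^{1+\frac\alpha n}.
\]
\end{thm}

\begin{proof}
By \eqref{eq-global}, the estimate \eqref{eq-off} also holds for $j=1$. Fix $t>0$ and partition $\Rn$ into cubes $Q$ of sidelength $t^{1/\kappa}$. For each such $Q$ and each $j\ge1$, choose $R_j(Q)\in\mathfrak D$ containing $3^jQ$, with sidelength at most $6\cdot3^j\ell(Q)$. It belongs to
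\[
\mathfrak D_{j,t}:=\{R\in\mathfrak D:3^jt^{1/\kappa}\le\ell(R)\le6\cdot3^jt^{1/\kappa}\}.
\]
H\"older's inequality and \eqref{eq-off} give, with $R=R_j(Q)$,
\begin{equation}\label{eq-local}
\int_Q|e^{-tL}(f\chi_{U_j(Q)})||g|\lesssim3^{-j\epsilon}\ave{f}_{p_0,R}\ave{g}_{q_0',Q}|Q|.
\end{equation}
For fixed $j$ and $R$, the cubes $Q$ with $R_j(Q)=R$ are disjoint subsets of $R$. By H\"older's inequality, the sum of $\ave{g}_{q_0',Q}|Q|$ over them is at most $\ave{g}_{q_0',R}|R|$. Since $f=\sum_{j\ge1}f\chi_{U_j(Q)}$, with finitely many nonzero terms, summing \eqref{eq-local} over $Q$ and $j$ yields
\[
\int_{\Rn}|e^{-tL}f||g|\lesssim\sum_{j\ge1}3^{-j\epsilon}\sum_{R\in\mathfrak D_{j,t}}\ave{f}_{p_0,R}\ave{g}_{q_0',R}|R|.
\]
Now integrate against $t^{\alpha/\kappa}\frac{\ud t}t$. If $R\in\mathfrak D_{j,t}$, then $t\le\ell(R)^\kappa$. Hence the total coefficient of a given $R$ is at most
\[
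\sum_{j\ge1}3^{-j\epsilon}\int_0^{\ell(R)^\kappa}t^{\alpha/\kappa}\frac{\ud t}t\simeq|R|^{\alpha/n}.\qedhere
\]
\end{proof}

\section{Two-weight estimates for fractional dyadic forms}\label{sec-form}

In this section $\D$ is one of the lattices $\D^\tau$. For a weight $w$, call the integer $\lfloor\log_2w(Q)\rfloor$ the \emph{$w$-level} of $Q$. For $\mathcal P\subset\D$, let $N_w(\mathcal P)$ be the largest number of cubes of $\mathcal P$ that have a common point and the same $w$-level. We abbreviate $N_w:=N_w(\D)$.

\begin{thm}\label{thm-form}
Let $1<p<q<\infty$, $1\le r<p$, $1\le s<q'$ and $\beta,\gamma,\theta>0$. Let $u,v$ be weights with $N_u,N_v<\infty$, and define $\rho_Q$ and $[u,v]$ by \eqref{eq-char}. For $F\in L^p(u)$ and $G\in L^{q'}(v)$, put
\[
x_Q:=u(Q)^{1/p}\ave{F}^u_{r,Q},\qquad y_Q:=v(Q)^{1/q'}\ave{G}^v_{s,Q}.
\]
Then
\[
\sum_{Q\in\D}\rho_Q\,x_Q\,y_Q\lesssim[u,v]\big(N_u^{1/q}+N_v^{1/p'}\big)\|F\|_{L^p(u)}\|G\|_{L^{q'}(v)}.
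\]
\end{thm}

We need two lemmas. The first is the only place in the proof of Theorem \ref{thm-main} where the $A_\infty$ condition is used.

\begin{lem}\label{lem-Ainfty}
For every $w\in A_\infty$, we have $N_w\le4[w]_{A_\infty}$.
\end{lem}

\begin{proof}
Let $Q_1\subsetneq\dots\subsetneq Q_N$ be cubes of $\D$ with the same $w$-level, and put $Q_0:=\emptyset$. The sets $Q_i\setminus Q_{i-1}$ are disjoint and have measure at least $|Q_i|/2$. On $Q_i$ we have $M(w\chi_{Q_N})\ge w(Q_i)/|Q_i|$. Therefore
\[
[w]_{A_\infty}w(Q_N)\ge\int_{Q_N}M(w\chi_{Q_N})\ge\frac12\sum_{i=1}^Nw(Q_i)\ge\frac N4\,w(Q_N).\qedhere
\]
\end{proof}

The second lemma uses the dyadic maximal theorem (Doob's inequality): for $1\le r<p<\infty$, the operator $M_{r,w}F:=\sup_{Q\in\D}\ave{F}^w_{r,Q}\chi_Q$ is bounded on $L^p(w)$, with a bound independent of $w$.

\begin{lem}\label{lem-count}
Let $1\le r<p<\infty$, let $w$ be a weight and let $\mathcal P\subset\D$. For every $\xi>0$,
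\[
\#\{Q\in\mathcal P:w(Q)^{1/p}\ave{F}^w_{r,Q}>\xi\}\lesssim N_w(\mathcal P)\,\xi^{-p}\|F\|_{L^p(w)}^p.
\]
\end{lem}

\begin{proof}
Let $\mathcal E$ be the family to be counted, and put $H:=(M_{r,w}F/\xi)^p$. If $z\in Q\in\mathcal E$, then $w(Q)^{-1}<H(z)$. So the $w$-level $k$ of $Q$ satisfies $w(Q)^{-1}\le2^{-k}<2H(z)$. At most $N_w(\mathcal P)$ of these cubes have a given level, whence
\[
\sum_{Q\in\mathcal E}\frac{\chi_Q(z)}{w(Q)}\le N_w(\mathcal P)\sum_{k:\,2^{-k}<2H(z)}2^{-k}\le4N_w(\mathcal P)H(z).
\]
Integrate against $w$. The left side becomes $\#\mathcal E$, and the maximal theorem bounds the right side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-form}]
Normalize $\|F\|_{L^p(u)}=\|G\|_{L^{q'}(v)}=1$. Then $x_Q,y_Q\le1$ by H\"older's inequality. For $w\in\{u,v\}$, let
\[
\mathcal P_w:=\{P\in\D:\text{the parent of $P$ has a larger $w$-level than $P$}\}.
\]
If $P\subsetneq P'$ and $P\in\mathcal P_w$, then $P'$ has a larger $w$-level than $P$. Thus $N_w(\mathcal P_w)\le1$.

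\smallskip
\emph{Step 1: reduction to $\mathcal P_u\cup\mathcal P_v$.} For $Q\in\D$, let $\pi(Q)$ be the largest cube of $\D$ that contains $Q$ and has the same $u$-level and the same $v$-level as $Q$. It exists because $N_u<\infty$, and it belongs to $\mathcal P_u\cup\mathcal P_v$ by maximality.

Fix $P$ in the range of $\pi$. If $\pi(Q)=P$, then
\begin{equation}\label{eq-half}
\tfrac12u(P)<u(Q)\le u(P),\qquad\tfrac12v(P)<v(Q)\le v(P).
\end{equation}
Since $Q\subset P$, it follows that $x_Q\le2x_P$ and $y_Q\le2y_P$. Moreover, two such cubes cannot be disjoint, as each carries more than half of $u(P)$. So these cubes form a chain, which has at most $N_u$ members. Let $Q_*$ be the smallest one. By \eqref{eq-half} and $\theta>0$,
\[
\sum_{Q:\,\pi(Q)=P}\rho_Q\le2^{\beta+\gamma}\rho_{Q_*}\sum_{Q\in\D,\ Q\supset Q_*}\Big(\frac{|Q_*|}{|Q|}\Big)^\theta\lesssim[u,v].
\]
Summing over $P$, we obtain
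\begin{equation}\label{eq-two}
\sum_{Q\in\D}\rho_Qx_Qy_Q\lesssim[u,v]\Big(\sum_{P\in\mathcal P_u}x_Py_P+\sum_{P\in\mathcal P_v}x_Py_P\Big).
\end{equation}

\emph{Step 2: counting.} Apply Lemma \ref{lem-count} to $F$ with the family $\mathcal P_u$, and to $G$ with the family $\D$. This gives
\[
\#\{P\in\mathcal P_u:x_P>\xi,\ y_P>\eta\}\lesssim\min\{\xi^{-p},N_v\eta^{-q'}\}.
\]
Since $y_P\le1$ and $\int_0^\infty\min\{\xi^{-p},A\}\ud\xi=p'A^{1/p'}$ for $A>0$, we get
\begin{align*}
\sum_{P\in\mathcal P_u}x_Py_P&=\int_0^1\!\!\int_0^\infty\#\{P\in\mathcal P_u:x_P>\xi,\ y_P>\eta\}\ud\xi\ud\eta\\
&\lesssim N_v^{1/p'}\int_0^1\eta^{-q'/p'}\ud\eta\lesssim N_v^{1/p'}.
\end{align*}
The last integral converges because $p<q$. Exchanging the roles of the two weights, we find in the same way
\[
\sum_{P\in\mathcal P_v}x_Py_P\lesssim\int_0^1\!\!\int_0^\infty\min\{N_u\xi^{-p},\eta^{-q'}\}\ud\eta\ud\xi\simeq N_u^{1/q}\int_0^1\xi^{-p/q}\ud\xi\lesssim N_u^{1/q}.
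\]
Inserting both bounds into \eqref{eq-two} proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $f\in L_c^\infty\cap L^p(\mu^p)$ and $g\in L^{q'}(\lambda^{-q'})$. Put $F:=fu^{-1/p_0}$ and $G:=gv^{-1/q_0'}$. Since $\frac1{p_0}=\beta+\frac1p$ and $\frac1{q_0'}=\gamma+\frac1{q'}$, we have
\[
\|F\|_{L^p(u)}=\|f\|_{L^p(\mu^p)},\qquad\|G\|_{L^{q'}(v)}=\|g\|_{L^{q'}(\lambda^{-q'})},
\]
and, for every cube $R$,
\begin{equation}\label{eq-change}
\ave{f}_{p_0,R}\ave{g}_{q_0',R}|R|^{1+\frac\alpha n}=\rho_R\cdot u(R)^{1/p}\ave{F}^u_{p_0,R}\cdot v(R)^{1/q'}\ave{G}^v_{q_0',R}.
\end{equation}
Apply Theorem \ref{thm-dom}, and then Theorem \ref{thm-form} with $r=p_0$ and $s=q_0'$ in each of the $3^n$ lattices. By Lemma \ref{lem-Ainfty},
\[
\int_{\Rn}|L^{-\alpha/\kappa}f||g|\lesssim[u,v]\big([u]_{A_\infty}^{1/q}+[v]_{A_\infty}^{1/p'}\big)\|f\|_{L^p(\mu^p)}\|g\|_{L^{q'}(\lambda^{-q'})}.
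\]
The theorem follows by duality.
\end{proof}

\begin{rem}
Suppose that $w(Q')\le\frac12w(Q)$ whenever $Q'\subset Q$ belong to the same lattice $\D^\tau$ and $\ell(Q')\le2^{-N}\ell(Q)$, where $N$ is a positive integer. Then $N_w\le N$ in each lattice. Hence Theorem \ref{thm-main} remains true for weights $u,v$ with this reverse doubling property, whether or not they are in $A_\infty$, with the corresponding integers $N$ in place of $[u]_{A_\infty}$ and $[v]_{A_\infty}$.
\end{rem}

\section{Weighted estimates for commutators}\label{sec-comm}

In this section we prove Theorem \ref{thm-comm} and Corollary \ref{cor-one}. Write $b_Q:=|Q|^{-1}\int_Qb$. We use three standard facts, in which $c_n$ denotes a dimensional constant:
\begin{enumerate}[{\rm(i)}]
\item the John--Nirenberg inequality, $\ave{b-b_Q}_{\sigma,Q}\le c_n\sigma\|b\|_{\BMO}$ for $1\le\sigma<\infty$;
\item the sharp reverse H\"older inequality \cite[Theorem 2.3]{HP}, $\ave{w}_{\delta,Q}\le2\ave{w}_{1,Q}$ for $\delta=1+(c_n[w]_{A_\infty})^{-1}$;
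\item the bound $[w]_{A_\infty}\le c_n[w]_{A_\sigma}$ for $1<\sigma<\infty$; see \cite{HP}.
\end{enumerate}
The first two have the following well-known consequence (compare \cite{HP}).

\begin{lem}\label{lem-JN}
If $w\in A_\infty$ and $1\le\sigma<\infty$, then $\ave{b-b_Q}^w_{\sigma,Q}\lesssim[w]_{A_\infty}\|b\|_{\BMO}$ for all cubes $Q$.
\end{lem}

\begin{proof}
By H\"older's inequality and (ii), the left side is at most $2^{1/\sigma}\ave{b-b_Q}_{\sigma\delta',Q}$. Now use (i) and $\delta'=1+c_n[w]_{A_\infty}\lesssim[w]_{A_\infty}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-comm}]
The functions $b^kf$ have compact support and lie in $L^2\cap L^{p_0}$. So \eqref{eq-def} gives
\[
(L^{-\alpha/\kappa})_b^mf=\frac1{\Gamma(\alpha/\kappa)}\int_0^\infty t^{\alpha/\kappa}(e^{-tL})^m_bf\,\frac{\ud t}t .
\]
For a cube $R$, put $f_{k,R}:=(b-b_R)^kf$ and $g_{k,R}:=(b-b_R)^{m-k}g$. A commutator does not change when a constant is subtracted from $b$. Therefore, in the notation of Section \ref{sec-dom} and with $R=R_j(Q)$, the estimate \eqref{eq-local} gives
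\begin{align*}
\int_Q|(e^{-tL})_b^m(f\chi_{U_j(Q)})||g|&\le\sum_{k=0}^m\binom mk\int_Q|e^{-tL}(f_{k,R}\chi_{U_j(Q)})||g_{k,R}|\\
&\lesssim3^{-j\epsilon}\sum_{k=0}^m\ave{f_{k,R}}_{p_0,R}\ave{g_{k,R}}_{q_0',Q}|Q|.
\end{align*}
The functions $f_{k,R}$ and $g_{k,R}$ depend on $Q$ only through $R$. We can thus sum over $Q$ and $j$ and integrate in $t$ exactly as after \eqref{eq-local}, obtaining
\begin{equation}\label{eq-commdom}
\int_{\Rn}|(L^{-\alpha/\kappa})_b^mf||g|\lesssim\sum_{k=0}^m\sum_{R\in\mathfrak D}\ave{f_{k,R}}_{p_0,R}\ave{g_{k,R}}_{q_0',R}|R|^{1+\frac\alpha n}.
\end{equation}

Define $F$ and $G$ as in the proof of Theorem \ref{thm-main}, and fix $r\in(p_0,p)$ and $s\in(q_0',q')$. By H\"older's inequality and Lemma \ref{lem-JN},
\begin{align*}
\ave{(b-b_R)^kF}^u_{p_0,R}&\lesssim\big([u]_{A_\infty}\|b\|_{\BMO}\big)^k\ave{F}^u_{r,R},\\
\ave{(b-b_R)^{m-k}G}^v_{q_0',R}&\lesssim\big([v]_{A_\infty}\|b\|_{\BMO}\big)^{m-k}\ave{G}^v_{s,R}.
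\end{align*}
Applying \eqref{eq-change} to $f_{k,R}$ and $g_{k,R}$, we see that the right side of \eqref{eq-commdom} is at most a constant times
\[
\big([u]_{A_\infty}+[v]_{A_\infty}\big)^m\|b\|_{\BMO}^m\sum_{R\in\mathfrak D}\rho_Rx_Ry_R,
\]
with $x_R$ and $y_R$ as in Theorem \ref{thm-form}. That theorem, Lemma \ref{lem-Ainfty} and duality finish the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-one}]
Take $\mu=\lambda=\omega$, so that $u=\omega^{-1/\beta}$ and $v=\omega^{1/\gamma}$. Since $\theta=\beta+\gamma$,
\[
\rho_Q=\ave{u}_{1,Q}^\beta\ave{v}_{1,Q}^\gamma=\Big(\ave{\omega}_{1,Q}\ave{\omega^{-1/\beta}}_{1,Q}^\beta\Big)\frac{\ave{\omega}_{1/\gamma,Q}}{\ave{\omega}_{1,Q}}.
\]
The suprema over $Q$ of the two factors are, by definition, $[\omega]_{A_{1+\beta}}$ and $[\omega]_{{\rm RH}_{1/\gamma}}$. This proves the bound for $K$. As $v=u^{-\beta/\gamma}$, the first expression for $\rho_Q$ also shows that
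\[
[u]_{A_{1+\gamma/\beta}}=K^{1/\beta},\qquad[v]_{A_{1+\beta/\gamma}}=K^{1/\gamma}.
\]
In particular $K\ge1$, and (iii) gives $[u]_{A_\infty}\lesssim K^{1/\beta}$ and $[v]_{A_\infty}\lesssim K^{1/\gamma}$. It remains to substitute these bounds into Theorem \ref{thm-comm}.
\end{proof}

\end{document}
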